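# A short proof of the Berry–Esseen theorem for Feynman–Kac particle models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Del Moral and Tindel that the fluctuations of a Feynman–Kac system of $N$ particles are within Kolmogorov distance $O(N^{-1/2})$ of their Gaussian limit. The generations are replaced by Gaussian variables one at a time, starting from the last. Each replacement uses only the classical Berry–Esseen inequality and a second moment bound. The estimate holds for every $N$, under a weaker nondegeneracy condition than the original proof requires.

## 1. Introduction

Feynman–Kac flows describe optimal filters, rare event distributions and Markov chains conditioned on survival. They are approximated by systems of particles that alternate selection and mutation. Accounts of the theory and its applications can be found in [4, 6].

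Central limit theorems for these systems were proved by Del Moral and Guionnet [5] and by Del Moral and Miclo [6]. Chopin [3] and Douc and Moulines [8] obtained such theorems, without rates, by conditioning on one generation at a time. The rate $N^{-1/2}$ is the main result of Del Moral and Tindel [7, Theorem 1.3], and we know of no argument for it other than theirs.

That argument has three stages. It first establishes a Fourier criterion for martingales. It then checks the criterion through expansions of characteristic functions, sharp Burkholder inequalities and exponential concentration. Finally, it removes a predictable remainder with a perturbation inequality taken from [12]. Chen and Shao [2, Example 4.1] later showed that this inequality, which is Lemma 3.4 of [7], is false in general.

Our purpose is to replace all three stages by one telescoping sum. Given the past, a generation consists of independent particles, so the classical Berry–Esseen inequality exchanges its sampling error for a Gaussian variable. A Gaussian distribution function is Lipschitz in its mean and variance, as long as the variance stays away from zero. Errors in the conditional mean and variance therefore cost only their $\mathbb L_1$ norms, and the predictable remainder needs no separate treatment.

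The telescoping sum is Lindeberg's replacement method [11], used for martingales by Bolthausen [1] and applied here to whole generations. Conditional use of the classical inequality is also a familiar device; see [10] for a recent instance. The second moment bound is standard [4, 6], and the decompositions of the conditional mean and variance in Section 3 are essentially those of [6, 7]. All of these are proved below.

Sections 1.1 and 1.2 give the models and the statements. Section 2 proves an abstract estimate, and Section 3 deduces the particle theorem from it. The Appendix, which the proof does not use, treats degenerate variances and the martingale criterion of [7].

Some notation is used throughout. Test functions are bounded and measurable, with $\|g\|=\sup|g|$ and $\operatorname{osc}(g)=\sup g-\inf g$. We write $\mu(g)=\int g\,d\mu$ and $Kg(x)=\int K(x,dy)g(y)$. For real random variables, $\|X\|_2$ is the $\mathbb L_2$ norm and
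$$d(X,Y)=\sup_{u\in\mathbb R}|\mathbb P(X\le u)-\mathbb P(Y\le u)|.$$
The variable $Z$ is standard Gaussian, with density $\varphi$, and independent of everything else. The letter $c$ denotes absolute constants.

### 1.1. Description of the particle models

Let $E_n$, $n\ge0$, be measurable spaces, and let $M_{n+1}$ be a Markov kernel from $E_n$ to $E_{n+1}$. Let $G_n$ be a bounded, strictly positive, measurable function on $E_n$ with
$$r_n=\sup_{x,y}G_n(x)/G_n(y)<\infty .$$
The Feynman–Kac flow started at a probability measure $\eta_0$ is
$$\eta_n=\Phi_n(\eta_{n-1}),\qquad \Phi_n(\mu)(g)=\frac{\mu(G_{n-1}M_ng)}{\mu(G_{n-1})}.$$
Set $\overline G_n=G_n/\eta_n(G_n)$ and $\overline Q_ng=\overline G_{n-1}M_ng$. Then
$$r_n^{-1}\le \overline G_n\le r_n,\qquad \eta_{n-1}(\overline Q_ng)=\eta_n(g),\qquad \Phi_n(\mu)(g)=\frac{\mu(\overline Q_ng)}{\mu(\overline G_{n-1})}.\tag{1}$$

A *McKean interpretation* is a family of Markov kernels $K_{n,\mu}$ from $E_{n-1}$ to $E_n$ such that $\mu K_{n,\mu}=\Phi_n(\mu)$ for every probability measure $\mu$. The usual example is
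$$K_{n+1,\mu}(x,\cdot)=\varepsilon_nG_n(x)M_{n+1}(x,\cdot)+(1-\varepsilon_nG_n(x))\Phi_{n+1}(\mu),\tag{2}$$
where the constants $\varepsilon_n$ satisfy $0\le\varepsilon_nG_n\le1$.

The particle system starts from independent variables $\xi_0^1,\dots,\xi_0^N$ with law $\eta_0$. Let $\mathcal F_n$ be generated by the particles up to time $n$, with $\mathcal F_{-1}$ trivial, and put
$$\eta_n^N=\frac1N\sum_{i=1}^N\delta_{\xi_n^i},\qquad W_n^N(g)=\sqrt N\,(\eta_n^N-\eta_n)(g).$$
For $n\geq1$, given $\mathcal F_{n-1}$, the particles $\xi_n^i$ are independent with laws $K_{n,\eta_{n-1}^N}(\xi_{n-1}^i,\cdot)$.

### 1.2. Statement of the results

The abstract estimate concerns adapted sequences, which need not be martingales.

**Theorem 1.1.** *Let $S_0,\dots,S_n$ be integrable and adapted to a filtration $(\mathcal F_p)$, with $S_{-1}=0$ and $\mathcal F_{-1}$ trivial. Suppose that, given $\mathcal F_{p-1}$, each $S_p-\mathbb E[S_p|\mathcal F_{p-1}]$ is a finite sum of independent centered variables of modulus at most $\delta$. Let $v_0,\dots,v_n\ge0$ be numbers with $v_n>0$, and let $\sigma^2$ be their sum. Then*
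$$d(S_n,\sigma Z)\le c\sum_{p=0}^n\left(\frac{\delta+\mathbb E\big|\mathbb E[S_p|\mathcal F_{p-1}]-S_{p-1}\big|}{\sqrt{v_n}}+\frac{\mathbb E\big|\operatorname{Var}(S_p|\mathcal F_{p-1})-v_p\big|}{v_n}\right).$$

For particle models we use the regularity condition of [7]. Let $\mathcal H_p$ be the set of functions $h$ on $E_p$ with $\operatorname{osc}(h)\le1$ and $\eta_p(h)=0$. Such functions satisfy $\|h\|\le1$.

**(H)** There is $\Gamma<\infty$ with the following property. For each $p\ge1$ and each $g$ on $E_p$ with $\operatorname{osc}(g)\le1$, there are positive measures $\Gamma_{p,g}$ on $\mathcal H_{p-1}$ and $\Gamma'_{p,g}$ on $\mathcal H_p$, of mass at most $\Gamma$, such that for all $\mu$,
$$\|K_{p,\mu}g-K_{p,\eta_{p-1}}g\|\le\int|\mu(h)|\,\Gamma_{p,g}(dh)+\int|\Phi_p(\mu)(h)|\,\Gamma'_{p,g}(dh).$$

**Remark 1.2.** The kernels (2) satisfy (H): take $\Gamma_{p,g}=0$, and let $\Gamma'_{p,g}$ be the unit mass at $g-\eta_p(g)$.

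Fix a time $n\ge0$ and a test function $f$ on $E_n$. Define
$$f_n=f-\eta_n(f),\qquad f_{p-1}=\overline Q_pf_p\quad(1\le p\le n).$$
By (1), $\eta_p(f_p)=0$ for all $p$. The local variances and the limiting variance are
$$v_0=\eta_0(f_0^2),\qquad v_p=\eta_p(f_p^2)-\eta_{p-1}\big((K_{p,\eta_{p-1}}f_p)^2\big),\qquad \sigma^2=\sum_{p=0}^nv_p.\tag{3}$$
For $p\ge1$, $v_p$ is the $\eta_{p-1}$-average of the variance of $f_p$ under $K_{p,\eta_{p-1}}(x,\cdot)$, so it is nonnegative. In [7], the objects $f_p$, $\sigma$ and $W_n^N$ are called $f_{p,n}$, $\sigma_n(f)$ and $W_{n,n}^N$.

**Theorem 1.3.** *Consider any McKean interpretation satisfying* (H), *and suppose that $v_n>0$. Then, for every $N\ge1$,*
$$\sup_{u\in\mathbb R}\big|\mathbb P(W_n^N(f)\le u\sigma)-\mathbb P(Z\le u)\big|\le\frac{C\,\|f\|^2}{v_n\sqrt N},$$
*where $C$ depends only on $n$, $\Gamma$ and $r_0,\dots,r_{n-1}$.*

**Remark 1.4.** The statement of [7, Theorem 1.3] leaves nondegeneracy implicit. Its proof goes through [7, Theorem 1.1 and Lemma 3.3], which assume a strictly increasing variance process, that is, $v_p>0$ for *every* $p\le n$. We need this only for $p=n$. That much cannot be dropped: Proposition A.1 gives a model satisfying (H), with $\sigma=1$, for which the rate $N^{-1/2}$ fails. For the usual kernels (2), the necessary condition $\sigma>0$ is enough (Proposition A.2).

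## 2. An estimate for adapted sequences

The only outside result needed for Theorems 1.1 and 1.3 is the classical inequality for independent summands; see [9, Section XVI.5] or [13].

**Theorem 2.1 (Berry–Esseen).** *If $Y_1,\dots,Y_k$ are independent and centered, and their sum has variance $w\in(0,\infty)$, then*
$$d\Big(\sum_iY_i,\sqrt w\,Z\Big)\le c\,w^{-3/2}\sum_i\mathbb E|Y_i|^3 .$$

We use it in a form that allows the mean and the variance to be slightly wrong.

**Lemma 2.2.** *Let $X=a+Y_1+\dots+Y_N+sZ$, where $a,s$ are constants and the $Y_i$ are independent and centered with $|Y_i|\le\delta$. Put $w=\operatorname{Var}X$. For all $b\in\mathbb R$ and $\tau>0$,*
$$d(X,b+\tau Z)\le c\left(\frac{\delta+|a-b|}{\tau}+\frac{|w-\tau^2|}{\tau^2}\right).$$

We first show how the lemma yields the theorem.

*Proof of Theorem 1.1.* Put $\tau_p^2=v_p+\dots+v_n$ and $\tau_{n+1}=0$. The variables
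$$T_p=S_p+\tau_{p+1}Z,\qquad -1\le p\le n,$$
run from $T_{-1}=\sigma Z$ to $T_n=S_n$. Hence
$$d(S_n,\sigma Z)\le\sum_{p=0}^nd(T_p,T_{p-1}).$$
Given $\mathcal F_{p-1}$, the variables $T_p$ and $T_{p-1}$ have the forms $X$ and $b+\tau Z$ of Lemma 2.2, with
$$a=\mathbb E[S_p|\mathcal F_{p-1}],\qquad b=S_{p-1},\qquad \tau=\tau_p\ge\sqrt{v_n},\qquad w-\tau^2=\operatorname{Var}(S_p|\mathcal F_{p-1})-v_p .$$
The lemma thus bounds $|\mathbb P(T_p\le u|\mathcal F_{p-1})-\mathbb P(T_{p-1}\le u|\mathcal F_{p-1})|$ for each $u$. Taking expectations bounds $d(T_p,T_{p-1})$ by the $p$th term in the statement. $\square$

*Proof of Lemma 2.2.* Since $d\le1$, we may assume that $w\ge\tau^2/2$. In law, $sZ$ is a sum of $k$ independent centered Gaussian variables of variance $s^2/k$, whose third absolute moments add up to $O(k^{-1/2})$. Also, $\sum_i\mathbb E|Y_i|^3\le\delta w$. Applying Theorem 2.1 and letting $k\to\infty$ gives
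$$d(X,a+\sqrt w\,Z)\le c\,\delta/\sqrt w\le c\sqrt2\,\delta/\tau .$$
The partial derivatives of $(m,t)\mapsto\mathbb P(m+\sqrt t\,Z\le u)$ are $-\varphi(z)/\sqrt t$ and $-z\varphi(z)/(2t)$, where $z=(u-m)/\sqrt t$. For $t\ge\tau^2/2$, their moduli are at most $1/\tau$ and $1/\tau^2$. Therefore
$$d(a+\sqrt w\,Z,\,b+\tau Z)\le|a-b|/\tau+|w-\tau^2|/\tau^2 .$$
Adding the two bounds proves the lemma. $\square$

## 3. Application to the particle system

Write $W_p=W_p^N$, $K_p=K_{p,\eta_{p-1}}$ and $K_p^N=K_{p,\eta_{p-1}^N}$. Let $U_p(g)$ and $V_p(g)$ be the mean and the variance of $W_p(g)$ given $\mathcal F_{p-1}$. Then $U_0(g)=0$ and $V_0(g)=\eta_0(g^2)-\eta_0(g)^2$. For $p\ge1$, conditional independence and the relation $\eta_{p-1}^NK_p^N=\Phi_p(\eta_{p-1}^N)$ give
$$U_p(g)=\sqrt N\big(\Phi_p(\eta_{p-1}^N)-\eta_p\big)(g),\qquad V_p(g)=\Phi_p(\eta_{p-1}^N)(g^2)-\eta_{p-1}^N\big((K_p^Ng)^2\big).\tag{4}$$
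By (1), the first formula can be rewritten as
$$\eta_{p-1}^N(\overline G_{p-1})\,U_p(g)=W_{p-1}\big(\overline Q_p(g-\eta_p(g))\big).\tag{5}$$
One moment bound suffices for the proof.

**Lemma 3.1.** *There is a constant $B$, depending only on $n$ and $r_0,\dots,r_{n-1}$, such that for all $p\le n$ and all $g$,*
$$\|U_p(g)\|_2\le\|W_p(g)\|_2\le B\|g\| .$$

*Proof of Theorem 1.3.* The statement is invariant under scaling of $f$, so assume that $\|f\|=(4r_0\cdots r_{n-1})^{-1}$. By (1), $\|f_p\|\le1/2$ for every $p$.

We apply Theorem 1.1 to $S_p=W_p(f_p)$, with $\delta=N^{-1/2}$ and the numbers $v_p$ of (3). Note that $S_n=W_n(f)$. At $p=0$ the errors in mean and variance are both zero. Let $1\le p\le n$.

*The mean.* We have $\eta_{p-1}^N(\overline G_{p-1})=1+N^{-1/2}W_{p-1}(\overline G_{p-1})$. So (5), with $g=f_p$, reads
$$\sqrt N\,\big(S_{p-1}-U_p(f_p)\big)=W_{p-1}(\overline G_{p-1})\,U_p(f_p).$$
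By the Cauchy–Schwarz inequality and Lemma 3.1,
$$\mathbb E|U_p(f_p)-S_{p-1}|\le r_{p-1}B^2/\sqrt N.\tag{6}$$

*The variance.* By (3) and (4),
$$\sqrt N\,\big(V_p(f_p)-v_p\big)=U_p(f_p^2)-W_{p-1}\big((K_pf_p)^2\big)-\sqrt N\,\eta_{p-1}^N\big((K_p^Nf_p)^2-(K_pf_p)^2\big).$$
Since $\|f_p\|\le1/2$, condition (H) bounds the modulus of the last term by
$$\sqrt N\,\|K_p^Nf_p-K_pf_p\|\le\int|W_{p-1}(h)|\,\Gamma_{p,f_p}(dh)+\int|U_p(h)|\,\Gamma'_{p,f_p}(dh).$$
Taking expectations and applying Lemma 3.1 to each term gives
$$\mathbb E|V_p(f_p)-v_p|\le(1+2\Gamma)B/\sqrt N.\tag{7}$$

Insert (6) and (7) into Theorem 1.1. Since $v_n\le1$, we obtain $d(W_n(f),\sigma Z)\le C/(v_n\sqrt N)$. This is the claim for our normalization of $f$. $\square$

*Proof of Lemma 3.1.* The first inequality is Jensen's. We prove by induction that $\|W_p(g)\|_2\le B_p\|g\|$, where $B_0=1$ and $B_p=1+2r_{p-1}^2B_{p-1}$. For every $p$,
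$$\|W_p(g)-U_p(g)\|_2^2=\mathbb E V_p(g)\le\|g\|^2,$$
which settles $p=0$. For $p\ge1$, (5), (1) and the induction hypothesis give
$$\|U_p(g)\|_2\le r_{p-1}B_{p-1}\big\|\overline Q_p(g-\eta_p(g))\big\|\le2r_{p-1}^2B_{p-1}\|g\| .$$
The triangle inequality completes the induction, and we take $B=B_n$. $\square$

## Appendix

### A.1. Degenerate variances

The next two propositions justify Remark 1.4.

**Proposition A.1.** *There is a model satisfying* (H), *with $n=1$, $v_0=1$ and $v_1=0$, such that*
$$\limsup_{N\to\infty}N^{1/4}\,d(W_1^N(f),Z)>0.$$

*Proof.* Let $E_p=\{-1,1\}$ and $G_p=1$, let each $M_p$ be the identity kernel, let $\eta_0$ be uniform, and let $f(x)=x$. Define $\rho(m)=m$ if $4^{-j}<m\le2\cdot4^{-j}$ for some integer $j\ge1$, and $\rho(m)=0$ otherwise. Take
$$K_{p,\mu}(x,\cdot)=\big(1-\rho(\mu(f))\big)\delta_x+\rho(\mu(f))\,\mu .$$
Then $\mu K_{p,\mu}=\mu=\Phi_p(\mu)$, and $K_{p,\eta_{p-1}}$ is the identity. Thus $v_0=1$ and $v_1=0$. Condition (H) holds because $\|K_{p,\mu}g-g\|\le2|\mu(f/2)|$ whenever $\operatorname{osc}(g)\le1$.

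Let $N=16^j$ and $t=N^{-1/4}$. Put $S_p=W_p^N(f)$, $D=S_1-S_0$ and $m=\eta_0^N(f)=t^2S_0$. Given $\mathcal F_0$, each particle changes sign with a probability $q\in[\rho(m)/4,\,3\rho(m)/4]$, and so has variance $4q(1-q)$. Hence $D$ is conditionally a sum of independent centered variables of modulus at most $2t^2$, with total variance in $[\rho(m)/2,\,3\rho(m)]$. In particular, $\mathbb ED^2\le3\mathbb E|m|\le3t^2$.

On $\{1/2<S_0\le1\}$ we have $\rho(m)=0$, so $D=0$. Consequently
$$\mathbb P(S_0\le1<S_1)\le\mathbb P(D>1/2)\le12t^2 .$$
On $A=\{1<S_0\le1+t\}$ we have $\rho(m)\ge t^2$. Theorem 2.1 gives
$$\mathbb P(D\le-t\,|\,\mathcal F_0)\ge\mathbb P(Z\le-\sqrt2)-ct\quad\text{on }A.$$
It also gives $d(S_0,Z)\le ct^2$, whence $\mathbb P(A)\ge\varphi(2)t-ct^2$. So there is $\kappa>0$ with $\mathbb P(S_1\le1<S_0)\ge\kappa t$ for all large $j$. Combining these estimates,
$$\mathbb P(S_1\le1)\ge\mathbb P(S_0\le1)+\kappa t-12t^2\ge\mathbb P(Z\le1)+\kappa t-ct^2.\qquad\square$$

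**Proposition A.2.** *For the kernels* (2), *$d(W_n^N(f),\sigma Z)=O(N^{-1/2})$ whenever $\sigma>0$.*

*Proof.* We use induction on $n$. By Theorem 1.3 we may assume that $v_n=0$, which forces $n\ge1$. We have $v_p\le\eta_p(f_p^2)$ and $\eta_p(|f_p|)\le\eta_n(|f_n|)$, so $\sigma>0$ implies $\eta_n(f_n^2)>0$. Put $\alpha=\varepsilon_{n-1}G_{n-1}$. Since variance is concave in the measure,
$$0=v_n\ge\eta_{n-1}\Big(\alpha\big[M_n(f_n^2)-(M_nf_n)^2\big]+(1-\alpha)\,\eta_n(f_n^2)\Big).$$
Thus, for $\eta_{n-1}$-almost every $x$, we have $\alpha(x)=1$ and $f_n$ is almost surely constant under $M_n(x,\cdot)$. For such $x$, $\overline G_{n-1}(x)=1$, so the constant is $f_{n-1}(x)$. Moreover, $K_{n,\mu}(x,\cdot)=M_n(x,\cdot)$ for all $\mu$.

The particles almost surely avoid the exceptional set, because iterating (1) gives $\mathbb E\,\eta_p^N(g)\le r_0\cdots r_{p-1}\,\eta_p(g)$ for $g\ge0$. Hence $W_n^N(f)=W_{n-1}^N(f_{n-1})$ almost surely. The right side has limiting variance $\sigma^2$, and the induction hypothesis applies to it. $\square$

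### A.2. The martingale criterion

Our proof bypasses the auxiliary martingale theorem [7, Theorem 1.1]. For completeness we prove it too. The argument here is the Fourier argument of [7], condensed and arranged as in Section 2.

For each $N$, let $(L_p)_{p\le n}$ be a martingale with $L_{-1}=0$, whose increments $\Delta L_p$ have conditional variances $V_p$. In the notation of [7], $L_p=\sqrt N M_p^N$. Let $v_p\ge0$ be fixed numbers with $v_n>0$, and define $\sigma$ and $\tau_p$ as in Theorem 1.1 and its proof. The hypotheses of [7] provide $a<\infty$ and $\kappa\in(0,1]$ such that, for all $N$ and $p\le n$:

- **(H1)** $\big|\mathbb E[e^{i\lambda\Delta L_p+\lambda^2V_p/2}|\mathcal F_{p-1}]-1\big|\le a\lambda^3/\sqrt N$ for $0<\lambda\le\kappa N^{1/6}$;
- **(H2)** $|\mathbb Ee^{i\lambda L_n}|\le\mathbb E[e^{-\lambda^2V_n/2}]\,e^{a\lambda^3/\sqrt N}$ for $\lambda>0$;
- **(H3)** $\mathbb Ee^{\varepsilon\sqrt N|V_p-v_p|}\le(1+\varepsilon a)e^{\varepsilon^2a^2}$ for $\varepsilon>0$.

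**Proposition A.3** ([7]). *Under* (H1)–(H3), *$d(L_n,\sigma Z)=O(N^{-1/2})$.*

*Proof.* Let $\chi_p(\lambda)=\mathbb Ee^{i\lambda L_p}$. Esseen's smoothing inequality [9, Section XVI.3] states that, for $T>0$,
$$d(L_n,\sigma Z)\le c\int_0^T\big|\chi_n(\lambda)-e^{-\lambda^2\sigma^2/2}\big|\frac{d\lambda}\lambda+\frac c{\sigma T}.$$
Put $x=a\lambda^2/(2\sqrt N)$. By (H3), $\mathbb Ee^{\lambda^2|V_p-v_p|/2}\le e^{x+x^2}$.

For $\lambda\le\kappa N^{1/6}$ we have $x\le a$. Conditioning on $\mathcal F_{p-1}$ and using (H1) gives
$$\big|\chi_p-e^{-\lambda^2v_p/2}\chi_{p-1}\big|\le e^{-\lambda^2v_p/2}\Big[\Big(1+\frac{a\lambda^3}{\sqrt N}\Big)e^{x+x^2}-1\Big]\le C_a\,e^{-\lambda^2v_p/2}\,\frac{\lambda^2+\lambda^3}{\sqrt N},$$
where $C_a$ depends only on $a$. Multiply by $e^{-\lambda^2\tau_{p+1}^2/2}$ and sum over $p$. The differences telescope, so
$$\big|\chi_n-e^{-\lambda^2\sigma^2/2}\big|\le(n+1)C_a\,e^{-\lambda^2v_n/2}(\lambda^2+\lambda^3)/\sqrt N .$$
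This range therefore contributes $O(N^{-1/2})$ to the integral.

Now take $T=\kappa'\sqrt N$, with $\kappa'>0$ small and fixed. For large $N$ and $\lambda\le T$, (H2) and (H3) give
$$|\chi_n|\le\exp\big(-\lambda^2v_n/2+x+x^2+a\lambda^3/\sqrt N\big)\le e^{-\lambda^2v_n/4}.$$
On $[\kappa N^{1/6},T]$ the integrand is thus at most $2e^{-\lambda^2v_n/4}/\lambda$, and its integral is $o(N^{-1/2})$. $\square$
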